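\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\unit{\mathbf e}

\title{Wilf's conjecture for semigroups\\with many right generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove Wilf's conjecture for every numerical semigroup in which at least a
third of the minimal generators are greater than or equal to the conductor.
This extends Bacher's theorem on collision-free $h$-regular semigroups to
semigroups with neither property. For $h$-regular semigroups with arbitrary
collisions, we show that one such generator is enough, and that none is needed
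in embedding dimension~$14$ or more.

We also prove that every numerical semigroup satisfies Wilf's inequality up to
a factor~$\ln2$, and we disprove a conjecture of Bacher on the second generator
of Eliahou-negative semigroups.
\end{abstract}

\section{Introduction}

Let~$S$ be a \emph{numerical semigroup}, that is, an additive submonoid
of~$\mathbb N$ with finite complement. Its \emph{multiplicity}~$m$ is its least
positive element and its \emph{conductor}~$c$ is the least integer such
that~$S$ contains~$[c,\infty)$. We use the vocabulary of Bacher~\cite{bacher}.
The elements of~$S$ below~$c$ are its \emph{left elements} and~$k$ is their
number. Among the~$e$ minimal generators of~$S$, there are~$\ell$ \emph{left
generators}, which are less than~$c$, and $r = e-\ell$ \emph{right generators}.
We write:
\[S = \langle\gamma_0,\dotsc,\gamma_{\ell-1}\rangle_c\text,\]
where $m = \gamma_0 < \dotsb < \gamma_{\ell-1}$ are the left generators, and we
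set~$\Gamma = \{\gamma_1,\dotsc,\gamma_{\ell-1}\}$.

The \emph{Wilf number} of~$S$ is:
\[W = ke - c\]
and~$S$ is \emph{Wilf-positive} when~$W\ge0$. Wilf~\cite{wilf} asked in~1978
whether this always holds. The answer is positive
if~$e\le3$~\cite{fgh}, if~$c\le3m$~\cite{eliahou},
if~$e\ge m/3$~\cite{eliahougraph} and, by computer search,
if~$c-k\le100$~\cite{def} or~$c\le200$~\cite{bacher}. Very recently,
Svoray~\cite{svoray} settled the case~$\ell\le4$ and proved that there are at
most finitely many counterexamples. The resulting bounds, which start
from~$c/m < 2^{10^{127}}$, are far beyond the reach of enumeration, so the
conjecture remains open.

Some weaker inequalities are known to hold with no exception.
Zhai~\cite{zhai} shows that~$W\ge-(e-2)(m-1)/2$. Hellus, Rechenauer and
Waldi~\cite{hrw} deduce that~$k/c\ge2/(e^2-e+2)$ (see also~\cite{svoray}).
D'Anna and Moscariello~\cite{danna} prove that~$c\le\ceil{c/m}ke$; together
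with Svoray's bound, this gives~$c\le Cke$ with~$C = 2^{10^{127}}$.

Write~$q = \ceil{c/m}$, $\rho = qm-c$ and~$s = m-r$. The \emph{Eliahou
number}~\cite{eliahou} of~$S$ is:
\begin{equation} \label{E}
E = k\ell + qr - c = k\ell - qs + \rho\text,
\end{equation}
and it is related to the Wilf number by:
\begin{equation} \label{WE}
W = E + r(k-q)\ge E\text.
\end{equation}
A counterexample to Wilf's conjecture must therefore be
\emph{Eliahou-negative}, meaning that~$E<0$. Delgado~\cite{delgado} and Eliahou
and Fromentin~\cite{ef} built infinite families of such semigroups.
Bacher~\cite{bacher} places them in a common framework: $S$ is called
\emph{$h$-regular}, for an integer~$h\ge2$, if all sums of~$h$ elements
of~$\Gamma$ lie in~$[c,c+m)$, and \emph{collision-free} if no element
below~$c+m$ has two factorizations. The main theorem of~\cite{bacher} on the
Wilf number states that collision-free $h$-regular semigroups are
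Wilf-positive. Its proof combines an exact formula for~$E$, which needs both
hypotheses, with a lower bound on~$r$.

In this work, we replace the exact formula with lower bounds that need neither
hypothesis. Our main result (Theorem~\ref{thm:main}) is that \emph{every
numerical semigroup with~$r\ge e/3$ is Wilf-positive}. One of its ingredients
(Theorem~\ref{thm:ln2}) is that every numerical semigroup other
than~$\mathbb N$ satisfies:
\[ke\ge m + (c-m)\ln2\text,\]
which brings the constant~$C$ above down to~$1/\ln2 < 1.443$. For $h$-regular
semigroups, we go further and prove Wilf-positivity, whatever the collisions,
as soon as~$r\ge1$ or~$e\ge14$ (Theorem~\ref{thm:regular}). Unlike the
finiteness theorem of~\cite{svoray}, these statements have no exceptional set.
We do not settle Wilf's conjecture itself, nor the case of $h$-regular
semigroups with~$r = 0$ and~$5\le e\le13$.

Our proofs rest on Zhai's idea~\cite{zhai} of viewing the Ap\'ery set as a
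down-set of~$\mathbb N^{\ell-1}$ and summing along its lines, which is also the
starting point of~\cite{svoray}. We use it to share the product~$k\ell$ among
the integers of~$[c,c+m)$, and we bound each share according to its position in
this interval.

Section~\ref{sec:preliminaries} sets up this count.
Section~\ref{sec:numbers} contains the bounds on the Eliahou number and the
proof of the main result.
Section~\ref{sec:regular} deals with $h$-regular semigroups.
Section~\ref{sec:negative} shows that one of our bounds is asymptotically sharp
and gives Eliahou-negative semigroups with~$\gamma_1 = m+1$, which were
conjectured not to exist.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Words and positions}

If~$c\le m$, then~$S = \{0\}\cup[m,\infty)$ and~$W = 0$. We assume from now on
that~$c>m$ and we set~$d = \ell-1$. We never use the fact that~$c-1\notin S$,
so our results also apply to the non-canonical presentations of~\cite{bacher}.

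The \emph{Ap\'ery set} of~$S$ consists of the least element of~$S$ in each
class modulo~$m$. Its~$m$ elements are less than~$c+m$ and include the right
generators. The other~$s$ are sums of elements of~$\Gamma$.

We call \emph{word} a vector~$x\in\mathbb N^d$. Its \emph{length}
is~$\abs x = \sum x_i$ and its \emph{weight} is~$w(x) = \sum x_i\gamma_i$. The
unit vectors are denoted by~$\unit_1,\dotsc,\unit_d$. For each of the~$s$
Ap\'ery elements above, choose the lexicographically smallest word with that
weight, and let~$T$ be the set of chosen words. It contains~$0$ and all
the~$\unit_i$.

\begin{lemma}[Zhai~\cite{zhai}] \label{lem:downset}
If~$x\in T$ and~$y$ is a word with~$y\le x$ coordinatewise, then~$y\in T$.
\end{lemma}

\begin{proof}
If~$w(y)-m$ were in~$S$, so would be~$w(x)-m$. If a word~$y'$ of weight~$w(y)$
preceded~$y$, then~$x-y+y'$ would precede~$x$ and have weight~$w(x)$.
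\end{proof}

For~$x\in\mathbb Z^d$, define:
\[\kappa(x) = \ceil{\frac{c-w(x)}m}\text,\qquad
\theta(x) = w(x) + \kappa(x)m - c\in[0,m)\text.\]
If~$x\in T$, then~$\kappa(x)$ is the number of left elements congruent
to~$w(x)$ modulo~$m$. Thus, we have~$k = \sum_{x\in T}\kappa(x)$, $\kappa(0) =
q$ and~$\theta(0) = \rho$. We denote by~$N$ the number of words of~$T$
with~$\kappa(x)\ge1$.

We call~$\theta(x)$ the \emph{position} of~$x$; the position of a right
generator~$\gamma$ is~$\gamma-c$. Each integer in~$[0,m)$ is the position of
exactly one word of~$T$ or right generator.

As~$\kappa(y) + \kappa(x-y) - \kappa(x)$ is an integer greater than~$c/m-1$,
we always have:
\begin{equation} \label{pair}
\kappa(y) + \kappa(x-y)\ge\kappa(x) + q - 1\text.
\end{equation}
Finally, for an integer~$n$, let~$\psi_n(\theta) = \ceil{(n-\theta)/m}$. We
will use the identities:
\begin{equation} \label{psi}
\kappa(x-\unit_i) - \kappa(x) = \psi_{\gamma_i}(\theta(x))\text,\qquad
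\sum_{\theta=0}^{m-1}\psi_n(\theta) = n\text,
\end{equation}
as well as the bounds~$\floor{n/m}\le\psi_n(\theta)\le\ceil{n/m}$, valid
for~$0\le\theta<m$.

\subsection{Summing along lines}

An \emph{$i$-line} is a maximal subset of~$T$ whose words differ only in
their $i$th coordinate. By Lemma~\ref{lem:downset}, this coordinate takes the
values~$0,\dotsc,p$ for some~$p$. We denote by~$x^i$ the last word of the
$i$-line containing~$x$. Unless stated otherwise, sums over~$x$ range over~$T$
and sums over~$i$ range from~$1$ to~$d$.

For any function~$f$ on~$T$, we have:
\begin{equation} \label{line}
\sum_x x_i\bigl(f(x-\unit_i) - f(x)\bigr) = \sum_x\bigl(f(x) - f(x^i)\bigr)\text.
\end{equation}
Indeed, $f(x)-f(x^i)$ is the sum of~$f(y-\unit_i) - f(y)$ over the words~$y$
that follow~$x$ on its $i$-line, and a given~$y$ follows~$y_i$ words. This
summation goes back to~\cite{zhai}. It appears in~\cite[Lemma~2.6]{svoray},
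along with equivalent forms of identities~\eqref{kl} and~\eqref{mE} below.

Define the \emph{share} of a word~$x\in T$ and the \emph{defects} of~$S$ by:
\[\sigma(x) = \kappa(x) + \sum_i x_i\psi_{\gamma_i}(\theta(x))\text,\qquad
D_i = \sum_x\kappa(x^i)\text,\qquad D = \sum_iD_i\text.\]
The defects are non-negative. Taking~$f = \kappa$ in~\eqref{line} and summing
over~$i$ gives:
\begin{equation} \label{kl}
k\ell = \sum_x\sigma(x) + D\text.
\end{equation}

\begin{lemma} \label{lem:share}
Let~$x\in T$ and~$\theta = \theta(x)$.
\begin{itemize}
\item[(a)] If~$\abs x\le1$, then~$\sigma(x) = q$.
\item[(b)] If~$\abs x\ge2$, then~$\sigma(x)\ge\abs x$
and~$\sigma(x)\ge\psi_c(\theta) - \abs x + 2$.
\item[(c)] In all cases, $\sigma(x)\ge(c+\theta)/(m+\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part~(a) follows from~\eqref{psi}. The first half of~(b) holds
because~$\psi_{\gamma_i}(\theta)\ge1$. For the second half, we
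use~$m\psi_{\gamma_i}(\theta)\ge\gamma_i-\theta$ and~$m\kappa(x) + w(x) =
c+\theta$ to get:
\[m\sigma(x)\ge c + \theta - \abs x\theta\ge c-\theta - (\abs x-2)m\text,\]
and we round up. For~(c), the integer~$p = \psi_{\gamma_i}(\theta)$ is at
least~$1$, so~$\gamma_i\le pm+\theta\le p(m+\theta)$. It follows
that~$(m+\theta)\sigma(x)\ge m\kappa(x) + w(x) = c+\theta$.
\end{proof}

\section{Eliahou and Wilf numbers} \label{sec:numbers}

In this section, $S$ is arbitrary. We give two lower bounds on its Eliahou
number and then combine them to prove our main result.

\subsection{Eliahou number}

The first bound compares~$E$ with the conductor.

\begin{theorem} \label{thm:ln2}
We have~$ke\ge E+c\ge m + (c-m)\ln2$. In particular, $k/c > (\ln2)/e$.
\end{theorem}

\begin{proof}
By~\eqref{E} and~\eqref{kl}, we have~$E + c\ge\sum_x\sigma(x) + qr$. A word at
position~$\theta$ contributes at least~$(c+\theta)/(m+\theta)$ to the right
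hand side by Lemma~\ref{lem:share}(c). So does a right generator at
position~$\theta$, since~$q\ge c/m\ge(c+\theta)/(m+\theta)$. As every position
occurs once, we get:
\[E + c\ge\sum_{\theta=0}^{m-1}\frac{c+\theta}{m+\theta}
= m + (c-m)\sum_{\theta=0}^{m-1}\frac1{m+\theta}
\ge m + (c-m)\int_m^{2m}\frac{\mathrm dt}t\text.\]
The inequality~$ke\ge E+c$ is~\eqref{WE}.
\end{proof}

The second bound compares~$E$ with the number of left elements.

\begin{theorem} \label{thm:E}
We have:
\[E\ge-(\ell-1)(N-1)\qquad\text{and}\qquad
E\ge-(k-q)\sum_i\frac1{\floor{\gamma_i/m}}\text.\]
\end{theorem}

With~\eqref{WE}, this already shows that~$S$ is Wilf-positive
if~$r\ge\sum_i1/\floor{\gamma_i/m}$. For instance, one right generator is
enough when~$\gamma_1\ge(\ell-1)m$.

\begin{proof}
Since~$m\psi_{\gamma_i}(\theta(x)) = \gamma_i + \theta(x-\unit_i) - \theta(x)$,
we have:
\[m\bigl(\sigma(x) - q\bigr) = \theta(x) - \rho +
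\sum_ix_i\bigl(\theta(x-\unit_i) - \theta(x)\bigr)\text.\]
We sum over~$x$ and use~\eqref{E}, \eqref{kl} and~\eqref{line}
with~$f = \theta$:
\begin{equation} \label{mE}
mE = mD + m\rho + \sum_x\bigl(\theta(x) - \rho\bigr) +
\sum_i\sum_x\bigl(\theta(x) - \theta(x^i)\bigr)\text.
\end{equation}
The words~$0^1,\dotsc,0^d$ are distinct, and their terms in the first sum
cancel the terms with~$x = 0$ in the double sum. What remains of the first sum
is at least~$-\rho^2\ge-m\rho$, because at most~$\rho$ words have a position
less than~$\rho$. Any other term of the double sum is greater than~$-m$, and
vanishes unless~$x+\unit_i\in T$. Therefore:
\[E\ge-\sum_i\#\{x\in T\mid x\ne0,\ x+\unit_i\in T\}\text.\]
If~$x+\unit_i\in T$, then~$\kappa(x)\ge\floor{\gamma_i/m}\ge1$ by~\eqref{psi}.
The $i$th set thus has at most~$N-1$ elements, and also at
most~$(k-q)/\floor{\gamma_i/m}$.
\end{proof}

\subsection{Wilf number}

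\begin{theorem} \label{thm:main}
Every numerical semigroup with~$r\ge e/3$ is Wilf-positive.
\end{theorem}

The condition can also be written~$r\ge\ell/2$. To compare with~\cite{bacher},
recall from that paper that an Eliahou-negative collision-free $h$-regular
semigroup has~$h\ge3$, $\ell\ge3$ and:
\[r\ge\binom{\ell-1}2\floor{\frac h2}\ceil{\frac h2}\ge(\ell-1)(\ell-2)\text.\]
All these semigroups are thus covered by Theorem~\ref{thm:main}.

The idea of the proof is that Theorem~\ref{thm:ln2} concludes unless~$k$ is
small with respect to~$q$. The next lemma provides a long word, whose subwords
force~$k$ to be large.

\begin{lemma} \label{lem:long}
Assume that~$r\ge e/3$ and~$W<0$. Then~$q\ge8$, and~$T$ contains a word with at
least two non-zero coordinates and length at least~$\max(5,(q+6)/3)$.
\end{lemma}

\begin{proof}
There are~$\ell$ words of length at most~$1$. By~\eqref{kl},
Lemma~\ref{lem:share}(a) and~$e\ge3\ell/2$, we have:
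\[e(k-q)\ge\frac32\ell(k-q)\ge\frac32\sum_{\abs x\ge2}\sigma(x)\text.\]
These~$\ell$ words and the right generators occupy~$e$ positions.
As~$\psi_c\le q$, identity~\eqref{psi} gives~$c\le eq + \sum_{\abs
x\ge2}\psi_c(\theta(x))$. Hence:
\begin{equation} \label{Wsum}
0 > W\ge\sum_{\abs x\ge2}\Bigl(\frac32\sigma(x) - \psi_c(\theta(x))\Bigr)\text.
\end{equation}
Let~$x$ be any word whose term is negative and let~$\psi = \psi_c(\theta(x))$,
so that~$3\sigma(x)\le2\psi-1$. Lemma~\ref{lem:share}(b) yields:
\[\psi + 7\le3\abs x\le2\psi-1\text.\]
Since~$q-1\le\psi\le q$, this shows that~$q\ge\psi\ge8$, $\abs x\ge5$
and~$\abs x\ge(q+6)/3$.

It remains to see that~$x$ can be chosen off the coordinate axes. Let~$0^i =
p\unit_i$ and~$\kappa_t = \kappa(t\unit_i)$. We have:
\[\sum_{t=0}^p\sigma(t\unit_i) = \sum_{t=0}^p(2\kappa_t - \kappa_p)
= \sum_{t=0}^p(\kappa_t + \kappa_{p-t} - \kappa_p)\text.\]
The terms~$t = 0,1$ on the left and~$t = 0,p$ on the right are equal to~$q$.
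By~\eqref{pair}, the~$p-1$ words~$2\unit_i,\dotsc,p\unit_i$ thus have a total
share of at least~$(p-1)(q-1)$. As~$\frac32(q-1)\ge q$, their total
contribution to~\eqref{Wsum} is non-negative, so some negative term comes from
a word on no axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that~$r\ge e/3$ and~$c>ke$. Theorem~\ref{thm:ln2} and~\eqref{WE} give
$ke - r(k-q) > m + (ke-m)\ln2$. Since~$m\ge c/q > ke/q$ and~$1-\ln2 < 4/13$, we
get:
\[\frac e3(k-q)\le r(k-q) < (1-\ln2)(ke-m) <
\frac4{13}\,ke\Bigl(1-\frac1q\Bigr)\text,\]
which simplifies to:
\begin{equation} \label{upper}
k < \frac{13q^2}{q+12}\text.
\end{equation}

Let~$x$ be the word given by Lemma~\ref{lem:long}. As it has two non-zero
coordinates, the number~$\prod(x_i+1)$ of words~$y\le x$ is at least~$2\abs x$.
All of them are in~$T$. Pairing~$y$ with~$x-y$ and using~\eqref{pair}, we find:
\[k-N\ge\sum_{y\le x}\bigl(\kappa(y)-1\bigr)\ge\abs x(q-3)\text.\]
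Moreover, Theorem~\ref{thm:E} and~\eqref{WE}
give~$(\ell-1)(N-1) > r(k-q)\ge\ell(k-q)/2$, so~$2(N-1) > k-q$. Therefore:
\[k > 2(k-N) - q + 2\ge2\abs x(q-3) - q + 2\text.\]
If~$q = 8$, then~$\abs x\ge5$ gives~$k > 44$, whereas~\eqref{upper}
gives~$k<42$. If~$q\ge9$, then~$\abs x\ge(q+6)/3$ gives~$3k > 2q^2+3q-30$. This
also contradicts~\eqref{upper}, because:
\[(2q^2+3q-30)(q+12) - 39q^2 = 2q^2(q-6) + 6q - 360 > 0\text.\qedhere\]
\end{proof}

In order to speed up a computer search, Bacher~\cite[Section~6.2]{bacher}
conjectures that~$E\ge0$ whenever~$r<\ell$. Theorem~\ref{thm:main} shows that
this is at least as hard as Wilf's conjecture.

\begin{corollary}
If every numerical semigroup with~$r<\ell/2$ has~$E\ge0$, then Wilf's
conjecture is true.
\end{corollary}

\section{\texorpdfstring{$h$}{h}-regular semigroups with collisions}
\label{sec:regular}

For $h$-regular semigroups, the condition on~$r$ can almost be removed. We make
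no assumption on collisions.

\begin{theorem} \label{thm:regular}
Every $h$-regular semigroup with~$r\ge1$ or~$e\ge14$ is Wilf-positive.
\end{theorem}

We first give a lower bound on~$W$ whose only negative term, apart from the
contribution of the right generators, is~$-N$. We then show that this term is
offset by a single right generator if there is one, and by the defects
otherwise.

In the whole section, $S$ is $h$-regular. We may assume that~$d\ge1$, since
Theorem~\ref{thm:E} gives~$E\ge0$ if~$d = 0$. The words of~$T$ have length at
most~$h$ and we set~$j(x) = h-\abs x$. Since~$w(x) + j(x)\gamma_i$ lies
in~$[c,c+m)$, we have, for all~$x\in T$ and all~$i$:
\begin{equation} \label{kj}
\kappa(x)\ge j(x)\floor{\gamma_i/m}\ge j(x)\text,
\end{equation}
and~$\kappa(x) = 0$ if~$j(x) = 0$. Thus, $N$ is the number of words of~$T$
with~$j(x)\ge1$.

\subsection{A lower bound on the Wilf number}

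\begin{proposition} \label{prop:W}
For~$i = 1,\dotsc,d$, we have:
\[W\ge r\bigl(k - h\ceil{\gamma_1/m}\bigr) + D - D_i - N\text.\]
\end{proposition}

The proof pairs the words of a line from both ends, as Bacher~\cite{bacher}
does for~$\ell = 2$, where there is only one line.

\begin{proof}
We first show that:
\begin{equation} \label{key}
\sum_xj(x)\psi_{\gamma_i}(\theta(x))\le k + D_i + N\text.
\end{equation}
Consider an $i$-line~$y,y+\unit_i,\dotsc,y+p\unit_i$. Let~$\kappa_t =
\kappa(y+t\unit_i)$ for~$-1\le t\le p$ and let~$j = j(y+p\unit_i)$.
By~\eqref{psi}, this line contributes to the left hand side:
\[\sum_{t=0}^p(j+p-t)(\kappa_{t-1} - \kappa_t) =
j(\kappa_{-1} - \kappa_p) + \sum_{t=0}^{p-1}(\kappa_{-1} - \kappa_t)\text.\]
The first term is at most~$j(p+1)\ceil{\gamma_i/m}$, which is at
most~$2(p+1)\kappa_p$ by~\eqref{kj}
and~$\ceil{\gamma_i/m}\le2\floor{\gamma_i/m}$. As~$\kappa_t$ is the ceiling of
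an affine function of~$t$, we also have~$\kappa_{-1} + \kappa_p\le\kappa_t +
\kappa_{p-1-t} + 1$. The contribution of the line is thus at most:
\[2(p+1)\kappa_p + \sum_{t=0}^{p-1}(\kappa_{p-1-t} - \kappa_p + 1)
= \sum_{t=0}^p\kappa_t + (p+1)\kappa_p + p\text.\]
Summed over all $i$-lines, these three terms give~$k$, $D_i$ and at most~$N$,
respectively. This proves~\eqref{key}.

Now, $\psi_{\gamma_1}$ is the smallest of the functions~$\psi_{\gamma_i}$,
so~\eqref{kl} and~\eqref{key} give:
\[k\ell\ge k + D + \sum_x\bigl(h-j(x)\bigr)\psi_{\gamma_1}(\theta(x))
\ge h\sum_x\psi_{\gamma_1}(\theta(x)) + D - D_i - N\text.\]
The words of~$T$ occupy all positions but~$r$, so the last sum is at
least~$\gamma_1 - r\ceil{\gamma_1/m}$ by~\eqref{psi}. We conclude
with~$h\gamma_1\ge c$ and~$W = k\ell + kr - c$.
\end{proof}

\subsection{The case \texorpdfstring{$r\ge1$}{r >= 1}}

\begin{proof}[Proof of Theorem~\ref{thm:regular} when~$r\ge1$]
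Let~$n = \floor{\gamma_1/m}$. By~\eqref{kj}, every word
has~$\sigma(x)\ge j(x)n + \abs xn = hn$. If~$q\le hn$, we get~$E\ge0$
from~\eqref{E} and~\eqref{kl}. We thus assume that~$q\ge hn+1$. Considering
only the words~$0,\unit_1,\dotsc,\unit_d$, we have:
\[k - N\ge(q-1) + \sum_i\bigl(\kappa(\unit_i)-1\bigr)\ge hn + d(h-2)\text.\]
If~$d(h-2)\ge h$, this shows that~$k - h\ceil{\gamma_1/m}\ge N$, and
Proposition~\ref{prop:W} gives~$W\ge(r-1)N\ge0$. Three cases remain.
\begin{itemize}
\item If~$h = 2$, every word has~$\sigma(x)\ge\psi_c(\theta(x))$ by
Lemma~\ref{lem:share}, so~$k\ell+qr\ge c$ by~\eqref{kl} and~\eqref{psi}.
\item If~$d = 1$, then~$r\ge\ell/2$ and Theorem~\ref{thm:main} applies.
\item If~$d = 2$ and~$h = 3$, then~$s\le10$, so~$m\le10+r\le3e$. Semigroups
with~$e\ge m/3$ are Wilf-positive by~\cite{eliahougraph}.\qedhere
\end{itemize}
\end{proof}

\subsection{The case \texorpdfstring{$r = 0$}{r = 0}}

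If~$r = 0$, then~$e = d+1$ and every class modulo~$m$ contains the weight of a
word of~$T$. We show that this forces many collisions, and thus a large defect.
Define:
\[D' = \sum_i\sum_xj(x^i)\text.\]
We have~$0\le D'\le D$ by~\eqref{kj}. Taking~$f = j$ in~\eqref{line} and
summing over~$i$ gives~$\sum_x\abs x = d\sum_xj(x) - D'$, that is:
\begin{equation} \label{D'}
D' = e\sum_xj(x) - hm\text.
\end{equation}

Let~$\tau_t$ and~$p_t$ be the numbers of words of~$T$ with~$j(x) = t$
and~$j(x)\ge t$, respectively. Counting the pairs~$(x,i)$ with~$j(x) = t$, each
with multiplicity~$x_i$, according to the word~$x-\unit_i$ gives a classical
weak form of Macaulay's theorem:
\begin{equation} \label{macaulay}
(h-t)\tau_t\le(h-t+d-1)\tau_{t+1}\qquad(0\le t<h)\text.
\end{equation}

\begin{lemma} \label{lem:collisions}
If~$\tau_1>0$ and~$1\le t_0\le h/2$, then:
\[D'\ge\sum_{t=1}^{t_0}(p_t - p_{2t})
\left(e\,\frac{p_t - p_{2t}}{m - p_{2t}} - 1\right)\text.\]
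\end{lemma}

The idea of producing collisions by applying the Cauchy--Schwarz inequality to
differences is taken from Svoray~\cite[Lemma~2.7]{svoray}, whose lemma is close
to the term~$t = 1$. We need all step sizes~$t$ at once.

\begin{proof}
Let~$P_t\subset\mathbb Z/m\mathbb Z$ be the set of sums of~$h-t$ elements
of~$\{\gamma_0,\dotsc,\gamma_d\}$, where~$\gamma_0 = m\equiv0$. If~$x$ and~$y$
are words with~$\abs y<\abs x\le h$, then completing both to length~$h$ with
copies of~$\gamma_1$ shows that~$w(y) + \gamma_1 < w(x) + m$, so~$w(y)<w(x)$.
Each word of~$T$ thus has minimal length in its class modulo~$m$, which shows
that~$\#P_t = p_t$.

For a class~$n$, let~$Z(n)$ be the set of vectors~$(z_0,\dotsc,z_d)\in\mathbb
N^e$ with sum~$h$ such that~$\sum_{i=0}^d z_i\gamma_i\equiv n$. It is not empty
since~$r = 0$. For~$0\le i\le d$, let~$X_i(n)$ be the maximum of~$z_i$
on~$Z(n)$. For~$1\le t\le h$, we have~$X_i(n)\ge t$ if and only
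if~$n-t\gamma_i\in P_t$. Therefore, $\sum_nX_i(n) = p_1 + \dotsb + p_h =
\sum_xj(x)$, and~\eqref{D'} becomes:
\[D' = \sum_n\delta(n)\text,\qquad\text{where}\qquad
\delta(n) = \sum_{i=0}^dX_i(n) - h\text.\]

We count in two ways the quadruples~$(n,i,i',t)$, with~$i\ne i'$
in~$\{0,\dotsc,d\}$ and~$1\le t\le t_0$, such that~$X_i(n)\ge t$
and~$X_{i'}(n)\ge t$ but no~$z\in Z(n)$ has both~$z_i\ge t$ and~$z_{i'}\ge t$.

First, fix~$n$ and~$i$, and choose~$z\in Z(n)$ with~$z_i = X_i(n)$. Any
suitable pair~$(i',t)$ satisfies~$z_{i'} < t\le X_{i'}(n)$, so there are at
most~$\sum_{i'=0}^d(X_{i'}(n) - z_{i'}) = \delta(n)$ of them. The number of
quadruples is thus at most~$eD'$.

Second, fix~$t$ and write~$n = n' + t\gamma_i + t\gamma_{i'}$. The conditions
become $n'+t\gamma_{i'}\in P_t$, $n'+t\gamma_i\in P_t$ and~$n'\notin P_{2t}$.
Let~$\nu(n')$ be the number of~$i\in\{0,\dotsc,d\}$ such
that~$n'+t\gamma_i\in P_t$. The function~$\nu$ sums to~$ep_t$ and is equal
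to~$e$ on~$P_{2t}$, so it sums to~$e(p_t-p_{2t})$ on the
other~$m-p_{2t}\ge\tau_1$ classes. By the Cauchy--Schwarz inequality, the
number of quadruples with this value of~$t$ is:
\[\sum_{n'\notin P_{2t}}\nu(n')\bigl(\nu(n')-1\bigr)\ge
\frac{e^2(p_t-p_{2t})^2}{m-p_{2t}} - e(p_t-p_{2t})\text.\]
We sum over~$t$ and divide by~$e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} when~$r = 0$]
We have~$d\ge13$. The case~$h = 2$ is handled as when~$r\ge1$, so let~$h\ge3$
and assume that~$W<0$. Proposition~\ref{prop:W}, applied with~$D_i$ minimal,
gives~$dN > (d-1)D\ge(d-1)D'$.

Take for~$f$ in~\eqref{line} the indicator function of~$j(x)\ge2$ and sum
over~$i$. At most~$D'/2$ pairs~$(x,i)$ have~$j(x^i)\ge2$, so we
get~$(h-1)\tau_1\ge d(N-\tau_1) - D'/2$. Hence:
\begin{equation} \label{small}
(h+d-1)\tau_1 > \Bigl(d-\frac32\Bigr)D'\text.
\end{equation}
In particular, $\tau_1>0$. We show that Lemma~\ref{lem:collisions}
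contradicts~\eqref{small}.

Assume first that~$h\le3d$ and take~$t_0 = 1$. We have~$p_1-p_2 = \tau_1$ and,
by~\eqref{macaulay}, $m-p_2 = \tau_0+\tau_1\le(2h+d-1)\tau_1/h$. The lemma
gives:
\[D'\ge\frac{(d-1)(h-1)}{2h+d-1}\,\tau_1\text.\]
This contradicts~\eqref{small} provided that:
\[(2d-3)(d-1)(h-1)\ge2(h+d-1)(2h+d-1)\text.\]
The left hand side is affine in~$h$ and the right hand side is convex, so it is
enough to check the endpoints. For~$h = 3$, the inequality
reads~$d^2-12d-7\ge0$, which holds for~$d\ge13$. For~$h = 3d$, the left hand
side is at least~$\frac{23}{13}\cdot\frac{12}{13}\cdot38d^2 > 62d^2$ and the
right hand side is less than~$56d^2$.

Assume now that~$h>3d$ and take~$t_0 = \floor{(h+d+1)/(2d)}$, so
that~$2\le t_0\le h/2$. For~$0\le u\le2t_0-2$, we
have~$h-u+d-1\ge2t_0(d-1)$, so~\eqref{macaulay}
gives~$\tau_{u+1}\ge(1-\frac1{2t_0})\tau_u$. By Bernoulli's inequality, we get:
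\[\tau_{u+t}\ge\frac{\tau_u}2\qquad
\text{if~$u\ge0$, $0\le t\le t_0$ and~$u+t\le2t_0-1$.}\]
Let~$1\le t\le t_0$ and consider~$p_t-p_{2t} = \tau_t + \dotsb + \tau_{2t-1}$.
This number is at least~$(\tau_0+\dotsb+\tau_{t-1})/2$, hence at
least~$(m-p_{2t})/3$. It is also at least~$\tau_1$: this is clear if~$t = 1$,
and otherwise its first two terms are each at least~$\tau_1/2$. The lemma
gives:
\[D'\ge t_0\tau_1\Bigl(\frac e3-1\Bigr) = \frac{d-2}3\,t_0\tau_1\text.\]
Since~$h+d-1 < 2d(t_0+1)\le3dt_0$, inequality~\eqref{small} then
implies~$9d > (d-\frac32)(d-2)$, which is false for~$d\ge13$.
\end{proof}

Semigroups with~$\ell\le4$ are Wilf-positive by~\cite[Theorem~A(3)]{svoray}.
An $h$-regular counterexample to Wilf's conjecture would therefore have~$r = 0$
and~$5\le e\le13$. Our estimates are not strong enough to rule this out.

\section{Families of Eliahou-negative semigroups} \label{sec:negative}

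We end with two families of examples, both with many left generators.

\subsection{Sharpness of Theorem~\ref{thm:E}}

Both parts of Theorem~\ref{thm:E} imply that~$E\ge-(\ell-1)(k-q)$. For
all~$h\ge3$ and~$\ell\ge3$, Bacher~\cite[Section~5.1]{bacher} constructs
collision-free $h$-regular semigroups with:
\[c = (2h-2)m\text,\qquad s = \binom{\ell+h-1}h\text,\qquad
E = -(h-1)\binom{\ell+h-2}h + s - \ell\text.\]
If~$h$ is fixed and~$\ell$ tends to infinity, then~$E\sim-(h-2)s$ and~$k\ell =
E + qs\sim hs$, so that:
\[\frac E{(\ell-1)(k-q)}\longrightarrow-\frac{h-2}h\text.\]
As~$h$ is arbitrary, neither bound of Theorem~\ref{thm:E} can be improved by a
constant factor. In particular, the inequality~$E\ge-\ell(k-q)/2$, which would
give Theorem~\ref{thm:main} at once, is false.

\subsection{The case \texorpdfstring{$\gamma_1 = m+1$}{gamma1 = m+1}}

Another conjecture of~\cite[Section~6.2]{bacher} states that~$E\ge0$
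whenever~$\gamma_1\le m+6$. We disprove it by adding the generator~$m+1$ to
semigroups of the kind built by Eliahou and Fromentin~\cite{ef}.

\begin{proposition}
Let~$n\ge1$ and~$u = 4^{n+1}$. The semigroup:
\[\langle5u,\ 5u+1,\ 8u+4,\ 8u+4^2,\dotsc,\ 8u+4^n\rangle_{20u}\]
has~$\gamma_1 = m+1$ and~$E = n(n+1)(10-n)/6$. It is thus Eliahou-negative
for~$n\ge11$.
\end{proposition}

These semigroups are Wilf-positive by Theorem~\ref{thm:main}. The
Eliahou-negative ones are much too large to affect the experimental results
of~\cite{bacher}.

\begin{proof}
Consider a sum of~$y$ generators among the first two, $y'$ of them equal
to~$5u+1$, and of~$p$ generators among the last~$n$. Its value is:
\[(5y+8p)u + y' + 4^{i_1} + \dotsb + 4^{i_p}\text.\]
If it is less than~$25u$, then~$5y+8p\le24$. In this case, either~$p = 0$
and~$y'\le4$, or both~$p$ and~$y'$ are at most~$3$. The
remainder~$y' + 4^{i_1} + \dotsb + 4^{i_p}$ is then less than~$u$. The
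number~$5y+8p$ determines~$y$ and~$p$, and the remainder, written in base~$4$,
then determines~$y'$ and the exponents. All these sums are thus distinct, and
the listed generators are minimal. Since~$19$ is not of the form~$5y+8p$, the
conductor is~$20u$. We have~$\ell = n+2$, $q = 4$ and~$\rho = 0$.

The left elements correspond to~$5y+8p\le19$, and the~$s$ non-generators
in~$[c,c+m)$ to~$(y,p)\in\{(4,0),(3,1),(1,2),(0,3)\}$. Each pair~$(y,p)$
gives~$(y+1)\binom{n+p-1}p$ elements, so:
\[k = 10 + 6n + \binom{n+1}2\text,\qquad
s = 5 + 4n + 2\binom{n+1}2 + \binom{n+2}3\text.\]
The result follows from~$E = (n+2)k - 4s$.
\end{proof}

\end{document}
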